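\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{interpretation}[equation]{Interpretation}

\newcommand{\G}{\mathsf{G}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\W}{\mathsf{W}}
\renewcommand{\O}{\mathsf{O}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\colorc}{\mathfrak{C}}
\newcommand{\tensorunit}{\mathbbm{1}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\GOp}{\mathsf{GOp}}
\newcommand{\GTree}{\mathsf{GTree}}
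\newcommand{\CNer}{\mathsf{CNer}^{\G}}
\newcommand{\Ed}{\mathsf{Ed}}
\newcommand{\Vt}{\mathsf{Vt}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Prof}{\mathsf{Prof}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\uc}{\underline{c}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\dqed}{\hfill$\diamond$}

\begin{document}

\title{Inner Horn Fillers in the Coherent Nerve of a Group Operad}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Action operads, group operads, infinity operads, Boardman-Vogt construction, coherent nerve.}

\begin{abstract}
Yau proved that, for every action operad $\G$, the coherent $\G$-nerve of an entrywise fibrant $\G$-operad is an $\infty$-$\G$-operad. His argument passes to planar operads through a general theory of change of action operads. This note gives a short proof directly from the definitions. The vertex decoration functor of the $\G$-operad generated by a tree is a coproduct of representable functors, so the co-Yoneda Lemma computes its Boardman-Vogt construction for all $\G$ at once. The fillers of an inner horn are then in bijection with the fillers of a single open box. This bijection also shows that entrywise fibrations induce inner fibrations, and that the ordinary $\G$-nerve has unique inner horn fillers.
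\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Overview}

An action operad $\G$ is a sequence of groups that can play the role of the symmetric groups in operad theory \cite{cg}. The trivial, symmetric, braid, ribbon, and cactus groups are examples. In \cite{yau} Yau defined $\infty$-$\G$-operads as presheaves on a category of trees in which all inner horns have fillers. The first three parts of that monograph culminate in the following result, which supplies its examples of $\infty$-braided and $\infty$-ribbon operads.

\begin{theorem}[{\cite[Theorem 17.6.4]{yau}}]\label{main}
Let $\M$ be a monoidal model category whose unit $\tensorunit$ is cofibrant. Let $J$ be a commutative segment in $\M$ for which $(0,1) : \tensorunit\amalg\tensorunit\to J$ is a cofibration and $\epsilon : J\to\tensorunit$ is a weak equivalence. Let $\G$ be an action operad, and let $\O$ be a colored $\G$-operad in $\M$ with fibrant entries. Then the coherent $\G$-nerve $\CNer(\O)$ is an $\infty$-$\G$-operad.
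\end{theorem}

Our objective is a simpler proof of Theorem \ref{main} in this full generality. The proof in \cite{yau} rests on three pieces of machinery, and we replace each of them.
\begin{enumerate}
\item In \cite{yau} the elements of the coherent nerve are described by a reduction to planar operads (Proposition 17.1.9) and a separate planar computation (Theorem 17.5.1). The reduction requires the left adjoint associated to a morphism of action operads (Sections 8.1 and 10.1). It also requires three theorems saying that this left adjoint commutes with change of base, with the Boardman-Vogt construction, and with the passage from trees to operads (Sections 8.3, 11.6, and 12.4). We never change the action operad. Instead we apply the co-Yoneda Lemma once, in Theorem \ref{w-of-tree}.
\item In \cite{yau} horns are presented by generators and relations (Lemma 16.2.3), using the unique factorization of morphisms of trees (Sections 14.1 and 14.2). We need only generators, which are found in Lemma \ref{horn-generators}.
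\item In \cite{yau} the lifting problem is posed on a colimit over a punctured cube. We use no such colimit. A short induction with path objects, Lemma \ref{box-lemma}, reduces the problem to a lift against $1 : \tensorunit\to J$.
\end{enumerate}
From \cite{yau} we take only the categories, functors, and operads that are needed to state Theorem \ref{main}. All numbered references to \cite{yau} are to the arXiv version. Its fourth part, on monoidal categories, is independent of Theorem \ref{main} and is not discussed here.

The geometric idea of filling an inner horn by filling an open box is not ours. It underlies the theorem of Cordier and Porter \cite{cp} for simplicial categories and that of Moerdijk and Weiss \cite[Theorem 7.1]{mw09} for symmetric operads, and it is also the last step in \cite{yau}. Our contribution is a direct route from the definitions to that box. For symmetric operads, the description of the Boardman-Vogt construction of a tree by cubes is in \cite[Section 7]{mw09}. For simplicial symmetric operads, Bonventre and Pereira \cite{bp} describe the operads associated to trees and horns through factorizations of tree morphisms, and the relative form of the theorem is due to Cisinski and Moerdijk \cite{cm}. A cubical treatment of coherent nerves of enriched categories is given by Le Grignou \cite{lg}.

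The definitions are recalled in Section \ref{sec:definitions}. Section \ref{sec:horns} describes inner horns, and Section \ref{sec:w} describes the coherent nerve. In Section \ref{sec:boxes} we identify horn fillers with box fillers. The model structure enters only in Section \ref{sec:fibrations}, where Theorem \ref{main} is proved.

\subsection{Categorical Conventions}

Throughout, $(\M,\otimes,\tensorunit)$ is a complete and cocomplete symmetric monoidal closed category with internal hom $\Hom$. Its associativity, unit, and symmetry isomorphisms are suppressed. We fix a \emph{commutative segment} $J$ in $\M$ \cite{bm06}. This is a commutative monoid with unit $0 : \tensorunit\to J$, together with an absorbing element $1 : \tensorunit\to J$ and a monoid morphism $\epsilon : J\to\tensorunit$ such that $\epsilon\circ 1$ is the identity.

For a finite set $I$, write $J^I=\bigotimes_{d\in I}J$. A morphism $a : J^I\to X$ is called a \emph{cube} in $X$. For $d\in I$ and $i\in\{0,1\}$, inserting $i : \tensorunit\to J$ in the coordinate $d$ gives the face
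\[a|_{d=i} : J^{I\setminus\{d\}}\to X.\]
Restrictions in different coordinates commute. For $A\subseteq I$, we write $a|_{A=0}$ for the result of inserting $0$ in every coordinate in $A$.

We use the following two standard facts.
\begin{description}
\item[Co-Yoneda Lemma] For a small category $\D$, an object $q\in\D$, and a functor $F : \D^{\mathrm{op}}\to\M$, there is an isomorphism
\[\int^{S\in\D}\coprod_{\D(q,S)}F(S)\cong F(q).\]
It is $F(\alpha)$ on the summand indexed by $\alpha : q\to S$ \cite[Section 2.2]{loregian}.
\item[Pushout Product Axiom, Adjoint Form] In a monoidal model category, if $A\to B$ is a cofibration and $X\to Y$ is a fibration, then
\[\Hom(B,X)\to\Hom(B,Y)\times_{\Hom(A,Y)}\Hom(A,X)\]
is a fibration \cite[Lemma 4.2.2]{hovey}.
\end{description}

\section{Group Trees and the Coherent Nerve}\label{sec:definitions}

This section recalls from \cite{yau} the meaning of the terms in Theorem \ref{main}.

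\begin{definition}[Group Operads]
An \emph{action operad} $\G$ is a one-colored planar operad in $\Set$ whose entries $\G(n)$ are groups. It comes with group homomorphisms $\G(n)\to S_n$, written $g\mapsto\gbar$, that form a morphism of planar operads, and it satisfies
\[(g'g)\circ_i(h'h)=(g'\circ_{\gbar(i)}h')(g\circ_i h).\]
A \emph{$\colorc$-colored $\G$-operad} $\O$ in $\M$ is a $\colorc$-colored planar operad with right actions $(-)\cdot g : \O(\uc;d)\to\O(\uc\gbar;d)$ such that, in element notation,
\begin{equation}\label{equivariance}
(a\cdot g)\circ_i(b\cdot h)=(a\circ_{\gbar(i)}b)\cdot(g\circ_i h).
\end{equation}
The category of all $\G$-operads in $\M$, in which morphisms may change the colors, is denoted by $\GOp(\M)$.
\end{definition}

Trees are finite, rooted, and planar, and isomorphic planar trees are identified. Vertices without inputs are allowed, and so is the tree with one edge and no vertices. We write $\Ed(T)$, $\Vt(T)$, and $\Int(T)$ for the sets of edges, of vertices, and of internal edges. An edge is internal if it is neither the root nor an input of $T$. If the edges are colored, then $T$ and each vertex $v$ have profiles $\Prof(T)$ and $\Prof(v)$, which list the input colors and the output color.

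\begin{definition}[Group Trees and Substitution]
A \emph{$\colorc$-colored $\G$-tree} is a pair $S=T\cdot g$, where $T$ is a $\colorc$-colored planar tree with $n$ inputs and $g\in\G(n)$. Its edges and vertices are those of $T$. If $\Prof(T)=(\uc;d)$, then $\Prof(S)=(\uc\gbar;d)$. We identify $T$ with $T\cdot\mathrm{id}$.
\begin{enumerate}
\item In a $\colorc$-colored $\G$-operad, $\gamma_S$ denotes the operation that composes along $T$ and then acts by $g$.
\item The $\colorc$-colored $\G$-trees themselves form a $\G$-operad in $\Set$. The units are the trees without vertices, and $(T\cdot g)\cdot h=T\cdot(gh)$. Planar trees compose by grafting, and \eqref{equivariance} determines all other composites.
\item Given $\G$-trees $S_v$ with $\Prof(S_v)=\Prof(v)$ for $v\in\Vt(S)$, the \emph{substitution} $S(S_v)$ is the value of $\gamma_S$ on $(S_v)$ in this $\G$-operad.
\item For a profile $t$, the \emph{substitution category} $\GTree^{\colorc}(t)$ has as objects the $\colorc$-colored $\G$-trees with profile $t$. A morphism $S'\to S$ is a family $(S_v)_{v\in\Vt(S)}$ such that $S'=S(S_v)$. Morphisms are composed by substitution.
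\end{enumerate}
\end{definition}

Explicitly, one forms the planar tree of $S(S_v)$ by reordering the inputs of each $v$ according to the group element of $S_v$, and then inserting the planar tree of $S_v$ at $v$; see \cite[Section 9.2]{yau}. Hence the vertices of $S(S_v)$ are the vertices of the $S_v$, with unchanged profiles. We will not need a formula for the group element of $S(S_v)$, only the equality $(T\cdot g)(S_v)=T(S_v)\cdot g$.

\begin{definition}[Boardman-Vogt Construction]\label{def:w}
Let $\K$ be a $\colorc$-colored $\G$-operad in $\Set$. For a $\colorc$-colored $\G$-tree $S$, put
\[\K(S)=\prod_{v\in\Vt(S)}\K(\Prof(v))\qquad\text{and}\qquad\J(S)=J^{\Int(S)}.\]
A morphism $(S_v) : S'\to S$ induces the map $\prod_v\gamma_{S_v} : \K(S')\to\K(S)$. This defines the \emph{vertex decoration functor}. It also induces a morphism $\J(S)\to\J(S')$, which inserts $0$ at the internal edges of the $S_v$, multiplies the coordinates of edges that get identified, and applies $\epsilon$ at edges that cease to be internal. The $\G$-operad $\W\K$ in $\M$ is defined as follows.
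\begin{description}
\item[Entries] For each profile $t$,
\[\W\K(t)=\int^{S\in\GTree^{\colorc}(t)}\coprod_{\K(S)}\J(S).\]
For $k\in\K(S)$, we write $[S;k] : \J(S)\to\W\K(t)$ for the natural morphism.
\item[Structure] The units are given by the trees without vertices, and
\[[S;k]\cdot g=[S\cdot g;k],\qquad [S;k]\circ_i[S';k']=[S\circ_iS';k,k']\,\pi.\]
Here $\pi : \J(S)\otimes\J(S')\to\J(S\circ_iS')$ inserts $1$ at the grafting edge if that edge is internal, and is the identity otherwise.
\item[Naturality] For a morphism $\Phi : \K\to\K'$, the morphism $\W\Phi$ sends $[S;k]$ to $[\Phi S;\Phi k]$, where $\Phi S$ is $S$ recolored by $\Phi$.
\end{description}
\end{definition}

In the notation of \cite[Sections 11.4 and 17.1]{yau}, $\W\K$ is $\W^{\G}\iota_*\K$.

\begin{definition}[Group Operad Generated by a Tree]\label{def:gv}
Let $V$ be a planar tree, with each edge colored by itself. A \emph{subtree} of $V$ is either a single edge, or a non-empty connected set of vertices together with all adjacent edges. We identify each vertex with the subtree it spans.

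The free $\Ed(V)$-colored $\G$-operad in $\Set$ on the vertices of $V$ is denoted by $\G^V$. Its elements are the $\Ed(V)$-colored $\G$-trees in which every vertex has the profile of a vertex of $V$, and its operations $\gamma_S$ are given by substitution. Reading such a tree from the root, one sees that its coloring identifies it with a subtree of $V$. So the elements of $\G^V$ are the $Q\cdot g$ with $Q$ a subtree of $V$.
\end{definition}

\begin{definition}[Group Tree Category]
The objects of $\Psi^{\G}$ are the uncolored $\G$-trees. A morphism $\phi$ from $S=T\cdot\sigma$ to $V\cdot\sigma'$ consists of a $\G$-tree $U$, a vertex $u$ of $U$, and $\G$-trees $S_v$ for $v\in\Vt(T)$, such that
\begin{equation}\label{morphism}
V\cdot\sigma'=U\circ_u S(S_v).
\end{equation}
Here $\circ_u$ is substitution at the single vertex $u$. Composition is by iterated substitution. There is a functor
\[\G^- : \Psi^{\G}\to\GOp(\Set),\qquad T\cdot\sigma\mapsto\G^T.\]
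The morphism $\G^{\phi}$ sends each edge of $T$ to its image in $V$, and each vertex $v$ to $S_v$, whose planar tree is regarded as a subtree of $V$ by \eqref{morphism}.
\begin{enumerate}
\item We call $\phi$ an \emph{inner coface} if $U$ has one vertex, one $S_v$ has two vertices, and every other $S_v$ has one vertex.
\item We call $\phi$ an \emph{outer coface} if $U$ has two vertices and every $S_v$ has one vertex.
\item Two cofaces $\phi$ and $\phi'$ are \emph{isomorphic} if $\phi=\phi'\theta$ for an isomorphism $\theta$.
\end{enumerate}
\end{definition}

\begin{definition}[Infinity Group Operads and the Coherent Nerve]
For an inner coface $\phi$ with codomain $S$, the \emph{inner horn} $\Lambda^{\phi}\subseteq\Psi^{\G}(-,S)$ is the subpresheaf generated by the cofaces of $S$ that are not isomorphic to $\phi$. A \emph{filler} of a morphism of presheaves $\Lambda^{\phi}\to X$ is an extension to $\Psi^{\G}(-,S)$, regarded as an element of $X(S)$. A presheaf $X$ on $\Psi^{\G}$ is an \emph{$\infty$-$\G$-operad} if every such morphism has a filler.

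The \emph{coherent $\G$-nerve} of $\O\in\GOp(\M)$ is the presheaf
\[\CNer(\O)=\GOp(\M)\bigl(\W\G^-,\O\bigr).\]
\end{definition}

\section{Inner Horns are Generated by Minors}\label{sec:horns}

The goal of this section is to find generators of an inner horn that involve no group elements. The first lemma is \cite[Theorem 12.3.6]{yau}, and we include its short proof.

\begin{lemma}\label{fully-faithful}
The functor $\G^-$ is full and faithful.
\end{lemma}

\begin{proof}
Consider objects $S=T\cdot\sigma$ and $V\cdot\sigma'$ and a morphism $\Phi : \G^T\to\G^V$. Regard $S$ as an element of $\G^T$, and write $\Phi(S)=Q\cdot g$. The equality $\G^{\phi}=\Phi$ holds precisely when $S_v=\Phi(v)$ for all $v$, so that $S(S_v)=Q\cdot g$, and \eqref{morphism} places this $\G$-tree at the subtree $Q$ of $V$.

This determines the planar tree $U_0$ of $U$ and the vertex $u$. Namely, collapse $Q$ in $V$ to one vertex $u$, which means inserting a unary vertex if $Q$ is an edge, and reorder the inputs of $u$ by $\gbar$. Then $U_0\circ_u(Q\cdot g)=V\cdot\tau$ for some $\tau$. So $U=U_0\cdot\rho$ satisfies \eqref{morphism} if and only if $\rho=\tau^{-1}\sigma'$.
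\end{proof}

\begin{convention}
In the previous proof, $U$ has $|\Vt(V)|-|\Vt(Q)|+1$ vertices. So whether $\phi$ is an inner or an outer coface depends only on $\G^{\phi}$. Moreover, the identity of $\G^T$ is an isomorphism $T\cdot\sigma\cong T$. We may therefore drop the group elements from the objects of $\Psi^{\G}$. From now on, an object is a planar tree, and a morphism $T\to V$ is a morphism of $\G$-operads $\G^T\to\G^V$.\dqed
\end{convention}

\begin{definition}
Let $Q$ be a subtree of a planar tree $V$, and let $A\subseteq\Int(Q)$. The planar tree $Q/A$ obtained by contracting the edges in $A$ is called a \emph{minor} of $V$. It has the same profile as $Q$. Its \emph{canonical morphism} $Q/A\to V$ is the inclusion on edges, and sends each vertex to the subtree that was contracted to it. We write $Q/d$ for $Q/\{d\}$.

For $e\in\Int(V)$, an \emph{$e$-minor} is a minor of $V$ other than $V$ and $V/e$.
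\end{definition}

A minor of a minor is a minor, and canonical morphisms compose to canonical morphisms. Note that $Q/A$ is an $e$-minor if and only if $Q\neq V$ or $A$ contains an edge other than $e$. So a minor of an $e$-minor is again an $e$-minor.

\begin{lemma}\label{horn-generators}
Each inner coface $\phi$ of $V$ is isomorphic to $V/e\to V$ for some $e\in\Int(V)$. The horn $\Lambda^{\phi}$ is generated by the canonical morphisms of the $e$-minors.
\end{lemma}

\begin{proof}
Let $\psi : T\to V$ be any coface, and write $\psi(v)=Q_v\cdot g_v$ for $v\in\Vt(T)$. Let $T'$ be $T$ with the inputs of each $v$ reordered by $\overline{g_v}^{\,-1}$. By freeness, $v\mapsto v\cdot g_v$ defines an isomorphism $\theta : T\to T'$ with inverse $v\mapsto v\cdot g_v^{-1}$. The morphism $\psi\theta^{-1}$ sends $v$ to $Q_v$, so it is the canonical morphism of the minor $Q/A$ with $Q=T'(Q_v)$ and $A=\bigcup_v\Int(Q_v)$. Counting vertices, we find that up to isomorphism:
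\begin{itemize}
\item the inner cofaces are the morphisms $V/d\to V$ for $d\in\Int(V)$;
\item the outer cofaces are the inclusions of the subtrees with exactly one vertex fewer than $V$.
\end{itemize}

Isomorphic cofaces have the same image in $\G^V$. In the above list, $V/e\to V$ is the only one whose image contains the element $V$ but not the color $e$. So if $\phi$ is isomorphic to $V/e\to V$, then $\Lambda^{\phi}$ is generated by the rest of the list, which consists of $e$-minors.

Conversely, let $Q/A$ be an $e$-minor. If $Q=V$, then its canonical morphism factors through some $V/d$ with $d\neq e$. If $Q\neq V$, then adding adjacent vertices one at a time enlarges $Q$ to a subtree with exactly one vertex fewer than $V$. In both cases $Q/A\to V$ belongs to $\Lambda^{\phi}$.
\end{proof}

We denote this inner horn by $\Lambda^e(V)$.

\section{Boardman-Vogt Construction of a Tree}\label{sec:w}

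In this section we compute $\W\G^V$ and read off the elements of the coherent nerve. Each $q\in\G^V$ is a $\G$-tree whose vertices are themselves elements of $\G^V$. Decorating every vertex by itself gives a morphism
\[j_q=\bigl[q;(v)_{v\in\Vt(q)}\bigr] : \J(q)\to\W\G^V(\Prof(q)).\]

\begin{theorem}\label{w-of-tree}
For each planar tree $V$ and each profile $t$, the morphisms $j_q$ form an isomorphism
\[\coprod_{q\in\G^V(t)}\J(q)\cong\W\G^V(t).\]
Moreover, each $k\in\G^V(S)$ is a morphism $k : S(k)\to S$ in the substitution category, and
\begin{equation}\label{normal-form}
[S;k]=j_{S(k)}\circ\J(k).
\end{equation}
\end{theorem}

\begin{proof}
Let $\D=\GTree^{\Ed(V)}(t)$, and let $S\in\D$. A morphism of $\D$ with codomain $S$ is a family of $\G$-trees $k=(k_v)$ with $\Prof(k_v)=\Prof(v)$. Its domain $S(k)$ has the same vertices as the $k_v$ taken together. By Definition \ref{def:gv}, the domain therefore belongs to $\G^V$ if and only if every $k_v$ does, that is, if and only if $k\in\G^V(S)$. Thus
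\[\G^V(S)=\coprod_{q\in\G^V(t)}\D(q,S).\]
This is natural in $S$, since morphisms of $\D$ act on both sides by substitution. The co-Yoneda Lemma gives
\[\W\G^V(t)\cong\coprod_{q\in\G^V(t)}\int^{S\in\D}\coprod_{\D(q,S)}\J(S)\cong\coprod_{q\in\G^V(t)}\J(q).\]
Under this isomorphism, $[S;k]$ is $\J(k)$ followed by the inclusion of the summand $S(k)$. The decoration defining $j_q$ is the identity morphism of $q$, so $j_q$ is the inclusion of the summand $q$.
\end{proof}

\begin{interpretation}
To decorate the vertices of $S$ by elements of a free operad is the same thing as to substitute trees into $S$. Group elements and units are already part of the morphisms in the substitution category, so they need no separate treatment. In particular, $\G(0)$ and $\G(1)$ may be non-trivial.\dqed
\end{interpretation}

\begin{notation}
Cutting a planar tree $Q$ at $d\in\Int(Q)$ gives a subtree $Q_d$, which has $d$ as an input, and a subtree $Q^d$, which has $d$ as its root. Both have at least one vertex, and
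\[\Int(Q)\setminus\{d\}=\Int(Q_d)\amalg\Int(Q^d).\]
If $d$ is the $i$th input of $Q_d$, then we write $\circ_d$ for $\circ_i$. For cubes $a$ and $b$ in composable entries of a $\G$-operad, $a\circ_d b$ denotes $a\otimes b$ followed by $\circ_d$.

For the rest of this note, $\O$ is a $\colorc$-colored $\G$-operad in $\M$. Once a coloring $\Ed(V)\to\colorc$ is given, $\O\langle Q\rangle$ denotes the entry of $\O$ at the image of $\Prof(Q)$.\dqed
\end{notation}

\begin{proposition}\label{dendrices}
Let $V$ be a planar tree.
\begin{enumerate}
\item An element $x\in\CNer(\O)(V)$ is equivalent to a coloring $\Ed(V)\to\colorc$ and a family of cubes $x_Q : J^{\Int(Q)}\to\O\langle Q\rangle$, one for each subtree $Q$ with at least one vertex, such that
\begin{equation}\label{cut}
x_Q|_{d=1}=x_{Q_d}\circ_d x_{Q^d}\qquad\text{for all $d\in\Int(Q)$.}
\end{equation}
When $V$ has a vertex, we call $x_V$ the \emph{top cube} of $x$.
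\item The restriction of $x$ to a minor $Q/A$ has the restricted coloring. If $Q$ has a vertex, then the top cube of this restriction is $x_Q|_{A=0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Definition \ref{def:w}, the units of $\W\G^V$ are the $j_c$ for the edges $c$, and
\[j_q\cdot g=j_{q\cdot g},\qquad j_q\circ_i j_{q'}=j_{q\circ_iq'}\,\pi.\]
So by Theorem \ref{w-of-tree}, a morphism $x : \W\G^V\to\O$ is a coloring together with cubes $x_q=xj_q$ for $q\in\G^V$, subject to:
\begin{enumerate}[label=(\roman*)]
\item $x_c$ is the unit for each edge $c$;
\item $x_{q\cdot g}=x_q\cdot g$;
\item $x_{q\circ_iq'}\,\pi=x_q\circ_ix_{q'}$.
\end{enumerate}
Conditions (i) and (ii) say exactly that the $x_q$ are determined by arbitrary cubes $x_Q$ as in the statement. By \eqref{equivariance} in $\G^V$ and in $\O$, condition (iii) for $(Q\cdot g)\circ_i(Q'\cdot h)$ follows from (iii) for $Q\circ_{\gbar(i)}Q'$ by acting with $g\circ_ih$. If $Q$ or $Q'$ is an edge, then the latter holds by the unity axioms of $\O$. The remaining instances of (iii) are \eqref{cut}. This proves (1).

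For (2), let $\kappa : Q/A\to V$ be the canonical morphism, and let $k=(\kappa(v))_{v\in\Vt(Q/A)}$. The top cube of the restriction is
\[x\circ\W\kappa\circ j_{Q/A}=x\circ[Q/A;k].\]
Now $(Q/A)(k)=Q$, and $\J(k)$ inserts $0$ at the edges in $A$. So this cube is $x_Q|_{A=0}$ by \eqref{normal-form}.
\end{proof}

\section{Horn Fillers are Box Fillers}\label{sec:boxes}

In this section we attach an open box to each inner horn in the coherent nerve, and show that the two have the same fillers.

\begin{definition}
Let $I$ be a finite set, $e\in I$, and $X\in\M$. An \emph{$(I,e)$-box} in $X$ is a family of cubes
\[b_{d,i} : J^{I\setminus\{d\}}\to X\qquad\text{for $(d,i)\in I\times\{0,1\}$ with $(d,i)\neq(e,0)$,}\]
such that
\begin{equation}\label{box}
b_{c,i}|_{d=j}=b_{d,j}|_{c=i}
\end{equation}
whenever $c\neq d$ and both sides are defined. A \emph{filler} of $b$ is a cube $a : J^I\to X$ with $a|_{d=i}=b_{d,i}$ for all $(d,i)\neq(e,0)$.
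\end{definition}

Fix a morphism $f : \Lambda^e(V)\to\CNer(\O)$. Evaluating $f$ on the canonical morphism of an $e$-minor $F$ gives an element $f(F)\in\CNer(\O)(F)$. By naturality, $f(F)$ restricts to $f(F')$ on each minor $F'$ of $F$. Every edge of $V$ is an $e$-minor, so $f$ determines one coloring $\Ed(V)\to\colorc$ that restricts to the coloring of every $f(F)$.

If $F$ has a vertex, then let $f_F$ denote the top cube of $f(F)$. For $d\in\Int(F)$, Proposition \ref{dendrices} applied to $f(F)$ gives
\begin{equation}\label{two-rules}
f_F|_{d=0}=f_{F/d}\qquad\text{and}\qquad f_F|_{d=1}=f_{F_d}\circ_d f_{F^d}.
\end{equation}

\begin{theorem}\label{horn-box}
The cubes
\[b_{d,0}=f_{V/d}\quad(d\neq e)\qquad\text{and}\qquad b_{d,1}=f_{V_d}\circ_d f_{V^d}\]
form an $(\Int(V),e)$-box $b$ in $\O\langle V\rangle$. The assignment $x\mapsto x_V$ is a bijection from the fillers of $f$ to the fillers of $b$.
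\end{theorem}

\begin{proof}
We first verify \eqref{box} by applying \eqref{two-rules} to both sides.
\begin{itemize}
\item If $i=j=0$, then both sides are $f_{V/\{c,d\}}$.
\item Let $i=0$ and $j=1$. Both sides are $f_{V_d/c}\circ_d f_{V^d}$ if $c\in\Int(V_d)$, and $f_{V_d}\circ_d f_{V^d/c}$ if $c\in\Int(V^d)$. The case $i=1$ and $j=0$ is symmetric.
\item Let $i=j=1$. Cutting $V$ at $c$ and $d$ leaves three subtrees $Q$. The two sides compose the three cubes $f_Q$ along $c$ and $d$ in the two possible orders. They are equal by the associativity axioms of $\O$.
\end{itemize}

Suppose $x$ is a filler of $f$. By Proposition \ref{dendrices}(2), it has the coloring determined by $f$, it satisfies $x_Q=f_Q$ for $Q\neq V$, and $x_V|_{d=0}=f_{V/d}$ for $d\neq e$. By \eqref{cut} we also have $x_V|_{d=1}=b_{d,1}$ for all $d$. So $x_V$ fills $b$ and determines $x$.

Conversely, suppose $a$ is a filler of $b$. Take the coloring determined by $f$, and put
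\[x_V=a,\qquad x_Q=f_Q\quad\text{for $Q\neq V$.}\]
Condition \eqref{cut} holds for $Q\neq V$ by \eqref{two-rules}, and for $Q=V$ because $a|_{d=1}=b_{d,1}$. So $x$ is an element of $\CNer(\O)(V)$. For every $e$-minor $Q/A$ with a vertex, we have
\[x_Q|_{A=0}=f_{Q/A}.\]
Indeed, for $Q\neq V$ this follows from \eqref{two-rules}. For $Q=V$, choose $d\in A$ with $d\neq e$. Then $x_V|_{d=0}=f_{V/d}$, and \eqref{two-rules} applies to the remaining edges of $A$.

Thus $x$ and $f$ give the same top cube on every such $e$-minor. Every subtree of an $e$-minor $F$ is an $e$-minor, so Proposition \ref{dendrices} shows that $x$ restricts to $f(F)$ on $F$. By Lemma \ref{horn-generators} the $e$-minors generate $\Lambda^e(V)$. Hence $x$ is a filler of $f$.
\end{proof}

\begin{example}[Two Internal Edges]
If $\Int(V)=\{d,e\}$, then $b$ consists of three sides of a square. The side $d=0$ comes from the inner coface $V/d\to V$. The sides $d=1$ and $e=1$ are composites in $\O$. The missing side $e=0$ corresponds to the omitted coface $V/e\to V$.\dqed
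\end{example}

\begin{example}[Ordinary Nerve]
Take $\M=\Set$, and let $J$ be a point. By Theorem \ref{w-of-tree}, the natural morphism $\W\G^V\to\G^V$ given by $[S;k]\mapsto\gamma_S(k)$ is an isomorphism. So $\CNer(\O)$ is the ordinary $\G$-nerve $\GOp(\Set)(\G^-,\O)$. By \eqref{box}, all the faces of a box are now equal to the element $b_{e,1}$, which is the only filler. Therefore the $\G$-nerve has unique inner horn fillers. This recovers \cite[Corollary 16.2.14]{yau}.\dqed
\end{example}

\section{Entrywise Fibrations Induce Inner Fibrations}\label{sec:fibrations}

In this section, $\M$ and $J$ satisfy the hypotheses of Theorem \ref{main}. We fill open boxes and deduce a relative form of that theorem.

\begin{lemma}\label{box-lemma}
Let $p : X\to Y$ be a fibration in $\M$, let $b$ be an $(I,e)$-box in $X$, and let $y$ be a filler of the box $pb$. Then $b$ has a filler $a$ with $pa=y$.
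\end{lemma}

\begin{proof}
We use induction on $|I|$, for all fibrations at once. If $I=\{e\}$, then we need a lift of $p$ against $1 : \tensorunit\to J$. This morphism is the composite of the cofibrations $\tensorunit\to\tensorunit\amalg\tensorunit\to J$, and it is a section of the weak equivalence $\epsilon$. So it is an acyclic cofibration, and the lift exists.

Otherwise, choose $c\in I$ with $c\neq e$. Since $(0,1)$ is a cofibration,
\[p' : \Hom(J,X)\to Y'=\Hom(J,Y)\times_{Y\times Y}(X\times X)\]
is a fibration. Take adjoints in the coordinate $c$. The cubes $b_{d,i}$ with $d\neq c$ become an $(I\setminus\{c\},e)$-box $b'$ in $\Hom(J,X)$. Since $y|_{c=j}=pb_{c,j}$ for $j=0,1$, the triple $(y,b_{c,0},b_{c,1})$ becomes a cube $y'$ in $Y'$. The equalities
\[y|_{d=i}=pb_{d,i}\qquad\text{and}\qquad b_{c,j}|_{d=i}=b_{d,i}|_{c=j}\]
say that $y'$ fills $p'b'$. By the induction hypothesis, $b'$ has a filler $a'$ with $p'a'=y'$. Its adjoint $a : J^I\to X$ has the faces $b_{d,i}$ for $d\neq c$ because $a'$ fills $b'$. It satisfies $a|_{c=j}=b_{c,j}$ and $pa=y$ because $p'a'=y'$.
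\end{proof}

\begin{theorem}\label{relative}
Let $p : \O\to\O'$ be a morphism of $\G$-operads in $\M$ such that each $\O(\uc;d)\to\O'(p\uc;pd)$ is a fibration. Then $\CNer(p)$ has the right lifting property with respect to all inner horn inclusions.
\end{theorem}

\begin{proof}
Let $f : \Lambda^e(V)\to\CNer(\O)$ have the box $b$, and let $y$ be a filler of $f'=\CNer(p)\circ f$. The box of $f'$ is $pb$, and $y_V$ fills it by Theorem \ref{horn-box}. By Lemma \ref{box-lemma}, $b$ has a filler $a$ with $pa=y_V$. By Theorem \ref{horn-box}, $f$ has a filler $x$ with $x_V=a$. Now $px$ and $y$ are fillers of $f'$ with the same top cube, so $px=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\O'$ be the terminal $\G$-operad, which has one color and whose entries are the terminal object of $\M$. Its coherent nerve is the terminal presheaf. Since the entries of $\O$ are fibrant, Theorem \ref{relative} applies to $\O\to\O'$.
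\end{proof}

\begin{example}[Topological Group Operads]
Let $\M$ be the category of compactly generated weak Hausdorff spaces, and let $J=[0,1]$ with the maximum as multiplication. All objects are fibrant, so Theorem \ref{main} applies to every topological $\G$-operad. For the universal covers of the little $2$-cube operad and of the framed little $2$-disc operad, we obtain the $\infty$-braided operad and the $\infty$-ribbon operad in \cite[Section 17.6]{yau}.\dqed
\end{example}

\end{document}
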